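# Marginal deformations, optimal twists and integrability breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Leigh–Strassler deformations of $\mathcal N=4$ Super-Yang–Mills theory are known to carry a quasi-Hopf structure, obtained by twisting $\mathrm{SU}(3)$. We determine how much of its non-associativity is unavoidable, and what that amount measures. For all couplings $(q,h)$ we construct a twist with a closed-form coassociator, and prove that no unitary twist has a smaller one on three fundamental fields. Its size is comparable to an explicit function $D(q,h)$. We then prove that the same function controls the planar one-loop dilatation operator in the full scalar sector. For every range $k\geq3$ there is a local operator conserved up to an error of order $D$, and no non-trivial local operator does better. Exact higher charges therefore exist only on twelve circles in coupling space.

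## 1 Introduction

The planar one-loop dilatation operator of $\mathcal N=4$ Super-Yang–Mills (SYM) theory is an integrable spin chain [1]. A natural place to study the loss of this property is the family of exactly marginal deformations of Leigh and Strassler [2], with superpotential

$$
\mathcal W=\kappa\,\mathrm{Tr}\Big(\Phi^1\Phi^2\Phi^3-q\,\Phi^1\Phi^3\Phi^2+\frac h3\sum_i(\Phi^i)^3\Big).\tag{1.1}
$$

The undeformed theory is at $(q,h)=(1,0)$.

The real-$\beta$ deformation, $h=0$ and $|q|=1$, is integrable [3], while the Bethe ansatz fails in the three-field sector for generic complex $q$ [4]. Further integrable points were found in [5]. Månsson [6] derived the Hamiltonian for all six scalars and used Reshetikhin's condition to single out the known cases. That condition tests one candidate charge, of range three. Numerically, the generic holomorphic chain has chaotic level statistics [7].

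On the algebraic side, following [8], Dlamini and Zoubos [9] showed that the $(q,h)$ $R$-matrix of the holomorphic sector is a Drinfeld twist of the trivial one. It therefore obeys the quasi-Hopf Yang–Baxter equation for all couplings. For general $(q,h)$ their coassociator was constructed by computer and checked numerically, and their mixed star products were conjectural. They asked whether the twist extends to the full scalar sector, and whether it should change our view of integrability in these theories.

A coassociator depends on the choice of twist, so one should first ask which part of it cannot be removed. In this work we find that part and identify its physical meaning. Define

$$
\nu=1+|q|^2+|h|^2,\qquad s=\frac{|q|^2+|h|^2+|qh|^2}{\nu^2},\qquad z=\frac{\bar q^2h-qh-q\bar h^2}{\nu^2},
$$

$$
D^2=12\left(s-\tfrac14\right)^2+6|z|^2 .\tag{1.2}
$$

Our main result is that, for each $k\ge3$,

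$$
\min_F\|\Phi-1\|_{\rm op}\;\asymp\;D\;\asymp\;\inf_Q\frac{\|[H,Q]\|}{\mathrm{dist}(Q,\mathcal T)} .\tag{1.3}
$$

On the left, $F$ runs over unitary twists which produce the $(q,h)$ $R$-matrix, and $\Phi$ is the coassociator on three fundamental fields. On the right, $H$ is the scalar Hamiltonian, $Q$ runs over translation-invariant operators of range at most $k$, and $\mathcal T$ is spanned by $H$ and the one-site operators. The symbol $\asymp$ means that the ratio lies between two positive constants, independent of the couplings and of the length of the chain. We also compute the minimum on the left exactly, and construct a twist which attains it.

Our treatment of local operators builds on the non-integrability proofs of Shiraishi [10] and Hokkyo [11]. Those results exclude exact charges. For (1.3) we also need error estimates which stay sharp as an integrable point is approached, together with matching approximate charges.

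Charges which survive a deformation to first order are familiar from [12,13], and have recently been studied in [14,15]. A first-order link between long-range deformations and associators appears in [16]. Commutator norms were examined numerically as a measure of the distance from integrability in [17]. In contrast to an expansion around an integrable point, (1.3) holds on the whole space of couplings.

The plan of the paper is as follows. Section 2 collects background material, and section 3 studies the $R$-matrix on three sites. Section 4 constructs the optimal twist. Section 5 treats the scalar Hamiltonian, and section 6 proves the bounds on local charges. Two appendices contain the remaining linear algebra.

## 2 Drinfeld twists, local operators and webs

### 2.1 Drinfeld twists

Let $V=\mathbb C^3$. By a twist $F$ we mean a choice of invertible operator on each tensor product of two irreducible representations of $\mathrm{SU}(3)$, equal to the identity if either factor is trivial. It extends to reducible representations by direct sums, which defines $(\Delta\otimes\mathrm{id})(F)$ and $(\mathrm{id}\otimes\Delta)(F)$. We call $F$ unitary if all these operators are. The exponential twist of [9] is an example.

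Every twist defines a triangular quasi-Hopf structure on the completed enveloping algebra [18], with

$$
R=F_{21}F^{-1},\qquad \Phi=BA^{-1},\qquad A=F_{12}(\Delta\otimes\mathrm{id})(F),\qquad B=F_{23}(\mathrm{id}\otimes\Delta)(F).\tag{2.1}
$$

The pentagon identity and the quasi-Hopf Yang–Baxter equation then hold automatically.

### 2.2 Local operators

Let $\mathcal A$ be the matrix algebra of one site and $\mathcal B_1$ its traceless part. For $l\geq2$ put $\mathcal B_l=\mathcal B_1\otimes\mathcal A^{\otimes(l-2)}\otimes\mathcal B_1$. We write $\pi$ for the orthogonal projection from $\mathcal A^{\otimes l}$ to $\mathcal B_l$, and use the norm $\|X\|^2=\mathrm{tr}(X^\dagger X)/\mathrm{tr}\,1$.

Up to a constant, a translation-invariant operator of range at most $k$ is uniquely of the form

$$
Q=\sum_x\sum_{l=1}^kQ^{(l)}_x,\qquad Q^{(l)}\in\mathcal B_l ,
$$

where the subscript gives the leftmost site. We set $\|Q\|^2=\sum_l\|Q^{(l)}\|^2$. On a closed chain of length $L\ge2k+2$ this is the squared norm per site, so none of our estimates involve $L$.

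Our Hamiltonians are $H=\sum_x\mathcal H_x$, where $\mathcal H\in\mathcal B_2$ after subtracting a constant. For $y\in\mathcal B_l$ with $l\geq 2$, define elements of $\mathcal B_{l+1}$ by

$$
\lambda y=[\mathcal H_1,1\otimes y],\qquad \rho y=[y\otimes1,\mathcal H_l],\qquad dy=\lambda y-\rho y .\tag{2.2}
$$

The map $\lambda$ acts only on the first tensor factor and $\rho$ only on the last, so they commute. The nested commutators $n_l=\rho^{\,l-2}\mathcal H$ satisfy $dn_l=0$. Finally, let

$$
S=[\mathcal H_1+\mathcal H_2,[\mathcal H_1,\mathcal H_2]]\tag{2.3}
$$

be the operator which appears in Reshetikhin's condition.

### 2.3 Webs

A web is a planar oriented trivalent graph in a disc, in which each vertex is a source or a sink. Given a cyclically symmetric tensor $E_{ijk}$, we evaluate a web by placing $E$ at the sources and $\bar E$ at the sinks, reading their indices in opposite senses, and contracting along the edges.

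We will use Kuperberg's theorem [19], with vertices normalised as $E=\epsilon/\sqrt2$. It states that every $\mathrm{SU}(3)$-invariant tensor on a product of copies of $V$ and $\bar V$ is a linear combination of webs. It also states that all linear relations between webs follow from three local ones:

- a closed loop equals $3$;
- a bigon equals a single edge;
- a square equals $\frac14$ times the sum of the two ways of joining its legs in adjacent pairs.

## 3 The Leigh–Strassler $R$-matrix

Label the basis $e_i$ of $V$ by $i\in\mathbb Z_3$. We encode the couplings in the unit vector $(a,b,c)=(1,-\bar q,\bar h)/\sqrt\nu$, where the conjugation matches the conventions of [9]. Including points at infinity, the coupling space is $\mathbb{CP}^2$.

The superpotential tensor $E\in V^{\otimes3}$ has non-zero components

$$
E_{i,i+1,i+2}=a,\qquad E_{i,i+2,i+1}=b,\qquad E_{iii}=c .
$$

The F-term vectors $r_k=\sum_{ij}E_{kij}\,e_i\otimes e_j$ are orthonormal, and by cyclicity $E=\sum_k r_k\otimes e_k=\sum_ke_k\otimes r_k$. The holomorphic Hamiltonian density and the $R$-matrix of [9] are

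$$
\Pi=\sum_kr_kr_k^\dagger,\qquad R=P(1-2\Pi),\tag{3.1}
$$

where $P$ is the permutation. A superscript $0$ will refer to $\mathcal N=4$ SYM, where $\Pi^0=(1-P)/2$.

### 3.1 The Weyl basis

Let $\omega=e^{2\pi i/3}$, $Xe_i=e_{i+1}$ and $Ze_i=\omega^ie_i$. For $u\in\mathbb Z_3^2$ put $W_u=\omega^{-u_1u_2}X^{u_1}Z^{u_2}$, so that

$$
W_uW_v=\omega^{\langle u,v\rangle}W_{u+v},\qquad \langle u,v\rangle=u_1v_2-u_2v_1 .
$$

These matrices generate the discrete symmetry group $\Delta_{27}$, which fixes $E$. The $\Delta_{27}$-invariant operators on $V\otimes V$ are spanned by the $W_u\otimes W_{-u}$. In particular, as in [6],

$$
\Pi=\frac13\sum_u\mu_u\,W_u\otimes W_{-u},\qquad \mu_u=r_0^\dagger(W_{-u}\otimes W_u)r_0 ,\qquad\mu_0=1 .\tag{3.2}
$$

The eight non-zero labels form four pairs $\pm u$, which we call directions. On these, $|\mu_u|^2$ takes the values

$$
\begin{aligned}
m_\infty&=\big||c|^2+\omega|a|^2+\omega^2|b|^2\big|^2=1-3s,\\
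m_n&=|\bar ac+\omega^n\bar ba+\omega^{2n}\bar cb|^2=s+2\,\mathrm{Re}(\omega^nz),\qquad n=0,1,2 .
\end{aligned}\tag{3.3}
$$

Here $s=|ab|^2+|bc|^2+|ca|^2$ and $z=a^2\bar b\bar c+b^2\bar c\bar a+c^2\bar a\bar b$, in agreement with (1.2). It follows that

$$
\sum_jm_j=1,\qquad \sum_j\left(m_j-\tfrac14\right)^2=D^2 .\tag{3.4}
$$

### 3.2 Three sites

Write $\Pi_1=\Pi\otimes1$ and $\Pi_2=1\otimes\Pi$, and consider the unit vectors

$$
x_u=\tfrac1{\sqrt3}(1\otimes1\otimes W_u)E,\qquad y_u=\tfrac1{\sqrt3}(W_u\otimes1\otimes1)E .
$$

Both lie in the joint eigenspace $\mathcal V_u$ on which $W_v^{\otimes3}=\omega^{2\langle v,u\rangle}$ for all $v$. These nine eigenspaces are orthogonal. They are three-dimensional, because $W_v^{\otimes3}$ is traceless for $v\ne0$. The $x_u$ lie in the image of $\Pi_1$ and the $y_u$ in that of $\Pi_2$, and both projectors have rank nine. Using the cyclicity of $E$ for the overlap, we obtain

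$$
\Pi_1=\sum_ux_ux_u^\dagger,\qquad\Pi_2=\sum_uy_uy_u^\dagger,\qquad x_u^\dagger y_u=\mu_u .\tag{3.5}
$$

The principal angles between the two images are thus $0$ and the eight angles $\theta_u=\arccos|\mu_u|$, $u\neq0$. In $\mathcal N=4$ SYM all eight equal $\pi/3$.

The failure of the Yang–Baxter equation is measured by

$$
\delta=\Pi_1\Pi_2\Pi_1-\Pi_2\Pi_1\Pi_2-\tfrac14(\Pi_1-\Pi_2)=\sum_u\left(|\mu_u|^2-\tfrac14\right)(x_ux_u^\dagger-y_uy_u^\dagger).\tag{3.6}
$$

Indeed, the two sides of the braid relation for $1-2\Pi$ differ by $-8\delta$. We have

$$
\mathrm{tr}\,\delta^2=4\sum_j\left(m_j-\tfrac14\right)^2(1-m_j)\ \geq\ \tfrac12D^2 .\tag{3.7}
$$

For the inequality, note that the three smallest $m_j$ are at most $\frac12$. Since the four deviations $m_j-\frac14$ sum to zero, these three account for at least $D^2/4$ in (3.4). So $R$ satisfies the ordinary Yang–Baxter equation exactly when $D=0$.

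### 3.3 Imaginary $\beta$ and other special cases

For imaginary $\beta$, that is $h=0$ and $q$ real, we have $z=0$ and

$$
D=\frac{\sqrt3}2\left(\frac{1-q^2}{1+q^2}\right)^2 .
$$

This vanishes to second order at $q=1$, although the Hamiltonian changes at first order.

To find all the zeros of $D$, we use Heron's factorisation

$$
4s-1=(|a|+|b|+|c|)(-|a|+|b|+|c|)(|a|-|b|+|c|)(|a|+|b|-|c|).\tag{3.8}
$$

If $abc=0$, then $z=0$, and $D=0$ says that the other two couplings have equal modulus. If $abc\neq0$, one modulus must be the sum of the other two. Since $z=\bar a\bar b\bar c\,(a^2/\bar a+b^2/\bar b+c^2/\bar c)$, the two smaller terms in the bracket must then have the same phase, opposite to that of the largest.

The zeros therefore form twelve circles in $\mathbb{CP}^2$. One lies at infinity, and the others are

$$
h=0,\ |q|=1;\qquad q=0,\ |h|=1;\qquad (q,h)=\big((1+w)\omega^m,\,w\omega^n\big),\ w\in\mathbb R .\tag{3.9}
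$$

These are the integrable families of [5,6]. The condition $m_j=\frac14$ is also the one which defines Weyl–Heisenberg SIC vectors in three dimensions [20].

Near $\mathcal N=4$ SYM, writing $q=1+t$, the leading term of $D^2$ is

$$
\tfrac34\big(|h|^2-(\mathrm{Re}\,t)^2\big)^2+\tfrac38\big|h(\mathrm{Re}\,t-3i\,\mathrm{Im}\,t)-\bar h^2\big|^2 .\tag{3.10}
$$

It vanishes only on four real lines: $h=\mathrm{Re}\,t=0$, and $h=\omega^nt$ with $t$ real. These are the tangents to the four circles through the undeformed point.

## 4 The coassociator

Put $\vartheta=\max_{u\ne0}|\theta_u-\pi/3|$. For each $u\neq0$, choose a unit vector $\xi_u\in\mathcal V_u$ orthogonal to $x_u$ such that, up to a phase,

$$
y_u=\cos\theta_u\,x_u+\sin\theta_u\,\xi_u .
$$

**Theorem 1.** *For every point of $\mathbb{CP}^2$, any unitary twist which produces the $R$-matrix (3.1) satisfies, on $V^{\otimes3}$,*

$$
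\|\Phi-1\|_{\rm op}\ \ge\ 2\sin(\vartheta/2).\tag{4.1}
$$

*Equality is attained by a $\Delta_{27}$-invariant unitary twist whose coassociator on $V^{\otimes3}$ is*

$$
\Phi=\exp\sum_{u\ne0}\Big(\theta_u-\frac\pi3\Big)\big(\xi_ux_u^\dagger-x_u\xi_u^\dagger\big).\tag{4.2}
$$

*Moreover, $D/2\le2\sin(\vartheta/2)\le3D$.*

### 4.1 The lower bound

The equation $F_{21}F^{-1}=R$ is equivalent to $F\Pi^0F^{-1}=\Pi$. The operator $(\Delta\otimes\mathrm{id})(F)$ commutes with $\Pi^0_1$, because $\Pi^0$ is an intertwiner. Likewise $(\mathrm{id}\otimes\Delta)(F)$ commutes with $\Pi_2^0$. From (2.1),

$$
\Pi_1=A\,\Pi_1^0A^{-1},\qquad\Phi^{-1}\Pi_2\Phi=A\,\Pi^0_2A^{-1}.\tag{4.3}
$$

So $\Phi^{-1}$ must move the image of $\Pi_2$ to a position where its principal angles with the image of $\Pi_1$ are $0,\pi/3,\dots,\pi/3$.

If $\|\Phi-1\|_{\rm op}=2\sin(\alpha/2)$ with $0\le\alpha\le\pi$, no unit vector is moved through an angle larger than $\alpha$. The $n$-th smallest principal angle is the minimum, over $n$-dimensional subspaces of the second image, of the largest angle that one of their vectors makes with the first image. Each ordered principal angle therefore changes by at most $\alpha$. This gives $\alpha\geq\vartheta$, which is (4.1).

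For the comparison with $D$, let $M=\max_j|m_j-\frac14|$, so that $M\le D\le2M$. We have

$$
|\cos^2\theta-\tfrac14|=|\sin(\theta-\tfrac\pi3)|\,\sin(\theta+\tfrac\pi3),
$$

and the last factor lies in $[\frac12,1]$ for $0\le\theta\le\pi/2$. Hence $M\le\sin\vartheta\le2M$. Since $\vartheta\le\pi/3$, we also have $\sin\vartheta\le2\sin(\vartheta/2)\le\frac2{\sqrt3}\sin\vartheta$, and the stated bounds follow.

### 4.2 The optimal twist

On $V\otimes V$, choose a unitary on the span of the $e_i\otimes e_{-i}$ which sends $r_0^0$ to $r_0$, and extend it so that it commutes with $X\otimes X$. This defines a $\Delta_{27}$-invariant $F$ with $Fr_k^0=r_k$.

Next, let $A$ be a unitary which preserves each $\mathcal V_u$ and sends $x^0_u\mapsto x_u$ for all $u$, and $\xi_u^0\mapsto\xi_u$ for $u\neq0$. Take $\Phi$ as in (4.2), and put $B=\Phi A$. The operator $\Phi$ rotates the plane of $x_u$ and $\xi_u$ through $\theta_u-\pi/3$, so $By_u^0$ equals $y_u$ up to a phase. Thus

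$$
A\Pi_1^0A^{-1}=\Pi_1,\qquad B\Pi_2^0B^{-1}=\Pi_2 .
$$

It follows that $F_{12}^{-1}A$ commutes with $\Pi_1^0$. It is therefore a pair of unitaries, on $S^2V\otimes V$ and on $\Lambda^2V\otimes V$. We take these as the components of $F$ on $\mathbf 6\otimes\mathbf 3$ and $\bar{\mathbf 3}\otimes\mathbf 3$. In the same way, $F_{23}^{-1}B$ defines the components on $\mathbf 3\otimes\mathbf 6$ and $\mathbf 3\otimes\bar{\mathbf 3}$.

The five pairs of representations used so far are distinct, so the definitions do not conflict. We set all other components equal to the identity. The resulting twist has the chosen $A$ and $B$ in (2.1), so its coassociator is (4.2), which saturates (4.1). This proves Theorem 1.

### 4.3 The superpotential and the kinetic terms

Since $x_0=E/\sqrt3$ and $\Phi x_0=x_0$, the optimal twist satisfies

$$
AE^0=BE^0=E .
$$

Both bracketings therefore take the $\mathcal N=4$ superpotential to the Leigh–Strassler one. This is the tensor form of the star-product relation of [9]. Here it holds for all couplings, including $q=-1$, where the formulas of [9] are singular.

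We also have $F_{12}E^0=F_{23}E^0=E$. The components of $F$ on $\bar{\mathbf 3}\otimes\mathbf 3$ and $\mathbf 3\otimes\bar{\mathbf 3}$ thus fix $E^0$, which is the singlet in these products. So the kinetic term is invariant under this twist, without a separate ansatz for the mixed products.

## 5 The scalar sector

### 5.1 The Hamiltonian

A site now carries $U=V\oplus\bar V$. For a matrix $M$ define

$$
|M\rangle_+=\sum M_{im}\,e_i\otimes\bar e_m,\qquad |M\rangle_-=\sum M_{lk}\,\bar e_k\otimes e_l,\qquad\Omega_\pm=|1\rangle_\pm .
$$

Any operator $Y$ on $V\otimes V$ can be rotated into a map $\widehat Y:V\otimes\bar V\to\bar V\otimes V$ by

$$
\langle\bar e_ke_l|\widehat Y|e_i\bar e_m\rangle=\langle e_le_m|Y|e_ke_i\rangle .\tag{5.1}
$$

Then $\widehat 1=\Omega_-\Omega_+^\dagger$, and (3.2) gives $\widehat\Pi|W_u\rangle_+=\mu_u|W_u\rangle_-$.

Put $\tau=\Pi-\frac14$. With the planar one-loop finiteness condition imposed, the Hamiltonian density of [6], divided by four, is

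$$
\mathcal H=\Pi\ \oplus\ P\bar\Pi P\ \oplus\begin{pmatrix}\frac12+\frac14\Omega_+\Omega_+^\dagger&\widehat\tau^{\,\dagger}\\ \widehat\tau&\frac12+\frac14\Omega_-\Omega_-^\dagger\end{pmatrix}.\tag{5.2}
$$

The summands act on $V\otimes V$, on $\bar V\otimes\bar V$, and on $(V\otimes\bar V)\oplus(\bar V\otimes V)$. The couplings enter only through the four rotations of the F-term vertex $\Pi$. At the undeformed point, (5.2) is the $\mathrm{SO}(6)$ density $\frac12(1-P)+\frac14K$ of [1], where $K$ is the trace operator. Both partial traces of (5.2) equal $\frac{11}4$ times the identity, so $\mathcal H-\frac{11}{24}\in\mathcal B_2$.

The eigenvalues of $\mathcal H$ are $0$, $1$, $\frac32$, and $\frac12\pm|\mu_u|$ for $u\ne0$. If $D>0$, then (3.4) forces some $|\mu_u|>\frac12$, which gives a fourth, negative eigenvalue. An $\mathrm{SO}(6)$-invariant operator on $U\otimes U$ has at most three distinct eigenvalues. **For $D>0$, no $36\times36$ twist can therefore produce the scalar Hamiltonian from an $\mathrm{SO}(6)$-invariant one.** This settles negatively the Hamiltonian version of the extension proposed in [9].

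### 5.2 The three-site obstruction

Section 6 will use three properties of $\mathcal H$:

- **(P1)** The maps $x\mapsto[x\otimes1,\mathcal H]$ and $x\mapsto[\mathcal H,1\otimes x]$ are injective on $\mathcal B_1$.
- **(P2)** The kernel of $d$ on $\mathcal B_2$ is spanned by $\mathcal H$.
- **(P3)** $\mathrm{dist}(\pi S,\,d\mathcal B_2)\ge\gamma D$, with $\gamma>0$ independent of the couplings.

The first two are proved in appendix A. We prove (P3) here, since this is where the Yang–Baxter defect enters.

Grade the one-site operators as

$$
\mathfrak g_-=\mathrm{Hom}(V,\bar V),\qquad\mathfrak g_0=\mathrm{End}\,V\oplus\mathrm{End}\,\bar V,\qquad\mathfrak g_+=\mathrm{Hom}(\bar V,V).
$$

Let $\wp$ be the orthogonal projection onto $\mathfrak g_-\otimes\mathfrak g_0\otimes\mathfrak g_+\subset\mathcal B_3$. We will show that $\wp S$ has norm at least $\gamma D$ and is orthogonal to $d\mathcal B_2$.

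**The norm.** Consider the block of $S$ which maps $V\otimes V\otimes\bar V$ to $\bar V\otimes V\otimes V$. Expanding (2.3),

$$
S=\mathcal H_1^2\mathcal H_2-\mathcal H_1\mathcal H_2^2+\mathcal H_2\mathcal H_1^2-\mathcal H_2^2\mathcal H_1-2\mathcal H_1\mathcal H_2\mathcal H_1+2\mathcal H_2\mathcal H_1\mathcal H_2 .
$$

The antiholomorphic field must hop across the second bond before the first, so the third and fourth terms do not contribute. From $\widehat\tau\,\Omega_+=\frac14\Omega_-$ and $\Omega_-^\dagger\widehat\tau=\frac14\Omega_+^\dagger$, the hopping block of $\mathcal H^2$ is the rotation of $\tau+\frac18$.

Identify an operator in our block with an operator $\mathcal Y$ on $V^{\otimes3}$ by equating its matrix element $\langle\bar e_ke_le_n|\cdot|e_ie_j\bar e_m\rangle$ with $\langle e_le_ne_m|\mathcal Y|e_ke_ie_j\rangle$. Then $\widehat Y_1\widehat{Y'}_2$ corresponds to $Y_2'Y_1$. A factor $\Pi_1$ on the right becomes $\Pi_2$, and a factor $\Pi_2$ on the left becomes $\Pi_1$. The block of $S$ therefore corresponds to

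$$
\tau_2(\tau_1+\tfrac18)-(\tau_2+\tfrac18)\tau_1-2\tau_2\tau_1\Pi_2+2\Pi_1\tau_2\tau_1 .
$$

Now

$$
\Pi_1\tau_2\tau_1=\Pi_1\Pi_2\Pi_1-\tfrac14\Pi_1\Pi_2-\tfrac3{16}\Pi_1,\qquad
\tau_2\tau_1\Pi_2=\Pi_2\Pi_1\Pi_2-\tfrac14\Pi_1\Pi_2-\tfrac3{16}\Pi_2 ,
$$

so this expression is exactly $2\delta$. By (3.7),

$$
\|\wp S\|^2\ge\frac{4\,\mathrm{tr}\,\delta^2}{6^3}\ge\frac{D^2}{108}.\tag{5.3}
$$

**Orthogonality.** Put $e_i^*=\bar e_{-i}$ and $\bar e_i^{\,*}=e_{-i}$. Define a linear map on each site by $\iota(|v\rangle\langle w|)=|w^*\rangle\langle v^*|$ for basis vectors $v,w$. It is an isometric anti-automorphism, and it preserves the grading.

Let $\mathcal Ce_i=e_{-i}$, so that $\mathcal CW_u\mathcal C=W_{-u}$, and put $\Theta=P(\mathcal C\otimes\mathcal C)$. Conjugation by $\Theta$ fixes each $W_u\otimes W_{-u}$, and hence every $\Delta_{27}$-invariant $Y$. From (5.1) one finds $\iota(\widehat Y)=\widehat{\Theta Y\Theta}$. So $\iota$ fixes every $\Delta_{27}$-invariant element of $\mathfrak g_-\otimes\mathfrak g_+$.

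The map $\iota$ also exchanges $\Pi$ with $P\bar\Pi P$, and $\Omega_+\Omega_+^\dagger$ with $\Omega_-\Omega_-^\dagger$. It therefore fixes $\mathcal H$, and with it the double commutator $S$ and its projection $\wp S$.

In computing the inner product of $\wp S$ with $dy$, we may average $y$ over $\Delta_{27}$. Only the $\mathfrak g_-\otimes\mathfrak g_+$ component of $y$ contributes to $\wp\,dy$, and this component is now fixed by $\iota$. Since $dy$ involves a single commutator, $\wp\,dy$ is odd under $\iota$. It is thus orthogonal to $\wp S$. Together with (5.3), this proves (P3) with $\gamma=1/\sqrt{108}$.

## 6 Local charges

Recall that $\mathcal T$ is spanned by $H$ and the operators of range one.

**Theorem 2.** *For each $k\ge3$ there are positive constants $c_k,C_k$ such that the following hold for the Hamiltonian (5.2), at every point of $\mathbb{CP}^2$ and for every $L\geq2k+2$.*

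1. *There is an operator $Q_k$ of range $k$ with $\|Q_k\|\le C_k$, $\ \mathrm{dist}(Q_k,\mathcal T)\ge c_k$ and $\|[H,Q_k]\|\le C_kD$.*
2. *Every translation-invariant $Q$ of range at most $k$ satisfies*
$$
\|[H,Q]\|\ge c_k\,D\ \mathrm{dist}(Q,\mathcal T).
$$
3. *Every such $Q$ lies within distance $C_k\|[H,Q]\|$ of the span of $\mathcal T$ and $Q_3,\dots,Q_k$.*

*The same holds for the holomorphic Hamiltonian $\mathcal H=\Pi$, uniformly on any compact set which avoids the twelve points where some $m_j=1$.*

At those twelve points $\Pi$ is diagonal in a product basis, so they must be excluded in the holomorphic sector. They include the cubic model $h\to\infty$. Appendix B proves (P1)–(P3) for $\Pi$ away from them, so the argument below covers both sectors.

From now on, constants in $O(\cdot)$ depend only on $k$ and on the compact set of couplings.

### 6.1 The approximate charges

In either sector, the $\mathcal N=4$ chain comes from a regular $R$-matrix of difference form [1]. The boost recursion

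$$
Q_{k+1}\propto\Big[\sum_xx\mathcal H_x,\,Q_k\Big],\qquad Q_2=H,
$$

then produces conserved, translation-invariant local operators [21], all of them $\mathrm{SU}(3)$-invariant. If $Q_k$ has top component $n_k$, the top component of this commutator is $(x\lambda-(x+k-1)\rho)n_k=-(k-1)n_{k+1}$.

We can therefore normalise $Q_k$ to have density $n_k+y$, where $y$ acts on $k-1$ sites. A local operator whose translates sum to zero is a lattice derivative, so

$$
[\mathcal H_0+\dots+\mathcal H_k,\;n_k+y]=j\otimes1-1\otimes j\tag{6.1}
$$

for some $j$ on $k+1$ sites. By averaging, $j$ can be taken $\mathrm{SU}(3)$-invariant.

Fix expressions for $y$ and $j$ as linear combinations of webs. Each block of $\mathcal H$ is already such a combination, with coefficients independent of the couplings. So (6.1) is a linear relation between webs. By Kuperberg's theorem, the difference of its two sides is a finite sum of terms, each containing one of the three local relations.

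Now evaluate all these webs with the deformed tensor $E$. The loop relation is unchanged, and the bigon relation holds because the $r_k$ are orthonormal. The square relation has error

$$
\widehat\Pi^\dagger\widehat\Pi-\tfrac14\big(1+\Omega_+\Omega_+^\dagger\big).
$$

This operator annihilates $\Omega_+$ and has eigenvalue $|\mu_u|^2-\frac14$ on $|W_u\rangle_+$ for $u\neq0$. It is therefore $O(D)$. All other factors in each term are uniformly bounded, so (6.1) holds at the deformed point up to $O(D)$.

Define $Q_k$ by the deformed density $n_k+y$, dropping its trace. The currents cancel on summing over sites, giving $\|[H,Q_k]\|=O(D)$. The top component is exactly $n_k=\rho^{k-2}\mathcal H$. By (P1) and compactness, $\lambda$ and $\rho$ are uniformly bounded below, and hence so is $\|n_k\|$. This proves part 1.

### 6.2 Reduction to three sites

The next two lemmas give the reduction of [11] in a form with error control.

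**Lemma 1.** *Let $l\ge3$, $X,y\in\mathcal B_l$ and $e=\rho X-dy$. There is $y'\in\mathcal B_{l-1}$ with*

$$
y=\rho y'+O(\|e\|),\qquad X=dy'+O(\|e\|).
$$

*Proof.* By (P1), $\lambda$ has a uniformly bounded left inverse $\lambda^-$, which acts only on the first two tensor factors. It commutes with $\rho$ on $\mathcal B_l$, because $l\ge3$. Apply it to

$$
\lambda y=\rho(X+y)-e .
$$

With $y'=\lambda^-(X+y)$, this gives $y=\rho y'+O(\|e\|)$. Substituting back, we find $\rho(\lambda y'-X-y)=O(\|e\|)$. Since $\rho$ is bounded below, $X=\lambda y'-\rho y'+O(\|e\|)$. ∎

Take $X=0$ and iterate down to $l=2$. There (P2) and compactness bound $d$ from below on the orthogonal complement of $\mathcal H$. We obtain

$$
\mathrm{dist}(y,\mathbb Cn_k)=O(\|dy\|),\qquad y\in\mathcal B_k .\tag{6.2}
$$

The lemma also shows that $\mathrm{dist}(X,d\mathcal B_{l-1})=O\big(\mathrm{dist}(\rho X,d\mathcal B_l)\big)$. Iterating this and using (P3), we find a constant $\gamma_k>0$ such that

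$$
\mathrm{dist}(\rho^{k-3}\pi S,\;d\mathcal B_{k-1})\ge\gamma_kD .\tag{6.3}
$$

**Lemma 2.** *For $k\ge3$,*

$$
\pi[\mathcal H_1+\dots+\mathcal H_{k-1},\,n_k]\equiv\frac{k-1}2\,\rho^{k-3}\pi S\pmod{d\mathcal B_{k-1}}.\tag{6.4}
$$

*Proof.* For a three-site operator $X$ and $1\le j\le k-2$, place $X$ on sites $j,j+1,j+2$. Commute it successively with $\mathcal H_{j+2},\dots,\mathcal H_{k-1}$ from the right, and with $\mathcal H_{j-1},\dots,\mathcal H_1$ from the left. Call the result $N_j(X)$.

A term of $X$ with the identity on an end site is removed either by the adjacent commutator or by $\pi$. Hence

$$
\pi N_j(X)=\lambda^{j-1}\rho^{k-2-j}\pi X\equiv\rho^{k-3}\pi X\pmod{d\mathcal B_{k-1}}.\tag{6.5}
$$

Write $S=S^++S^-$, with $S^+=[\mathcal H_1,[\mathcal H_1,\mathcal H_2]]$ and $S^-=[\mathcal H_2,[\mathcal H_1,\mathcal H_2]]$. At the two ends,

$$
[\mathcal H_1,n_k]=N_1(S^+),\qquad[\mathcal H_{k-1},n_k]=N_{k-2}(S^-).
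$$

For $2\le j\le k-2$, let $\partial=[\mathcal H_j,\cdot\,]$. Applying $\partial^2$ to $[\mathcal H_{j-1},\mathcal H_{j+1}]=0$ gives

$$
\partial[\mathcal H_{j-1},\partial\mathcal H_{j+1}]=\tfrac12[\mathcal H_{j-1},\partial^2\mathcal H_{j+1}]-\tfrac12[\partial^2\mathcal H_{j-1},\mathcal H_{j+1}].
$$

All other densities in $n_k$ commute with $\mathcal H_j$, so

$$
[\mathcal H_j,n_k]=\tfrac12N_j(S^+)+\tfrac12N_{j-1}(S^-).
$$

Summing over $j$ and using (6.5), each of $S^\pm$ appears with coefficient $1+\frac{k-3}2=\frac{k-1}2$. ∎

### 6.3 The lower bound

Let $Q$ have range at most $k$, with $k\geq3$, and put $\eta=\|[H,Q]\|$. The components of $[H,Q]$ of lengths $k+1$ and $k$ are

$$
dQ^{(k)}\qquad\text{and}\qquad dQ^{(k-1)}+\pi[\mathcal H_1+\dots+\mathcal H_{k-1},Q^{(k)}] ,
$$

and each has norm at most $\eta$. By (6.2), the first gives $Q^{(k)}=\alpha_kn_k+O(\eta)$ for some number $\alpha_k$. Inserting this in the second and using (6.3) and (6.4), we find

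$$
|\alpha_k|\,D=O(\eta).\tag{6.6}
$$

Now subtract $\alpha_kQ_k$ from $Q$, and discard the remaining component of length $k$, which is $O(\eta)$. The result $Q'$ has range at most $k-1$. By part 1 and (6.6),

$$
\|[H,Q']\|=O(\eta)+O(|\alpha_k|D)=O(\eta).
$$

The factor $D$ in the upper bound has cancelled the factor $1/D$ in (6.6). We can therefore repeat the step without losing further powers of $D$.

At range two, (6.2) shows that the top component is within $O(\eta)$ of a multiple of $\mathcal H$. Altogether,

$$
Q=\sum_{l=3}^k\alpha_lQ_l+T+O(\eta),\qquad T\in\mathcal T,\qquad|\alpha_l|D=O(\eta).
$$

This is part 3. Since $D<1$ and the $Q_l$ are bounded, it also gives $D\,\mathrm{dist}(Q,\mathcal T)=O(\eta)$, which is part 2. This completes the proof of Theorem 2. Together with Theorem 1, it establishes (1.3).

## 7 Conclusions

We have found the smallest possible coassociator for the Leigh–Strassler theories, and shown that its size fixes, up to constants, how well local charges can be conserved. In particular, the following statements are equivalent:

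- the couplings lie on one of the twelve circles $D=0$;
- the $R$-matrix satisfies the ordinary Yang–Baxter equation;
- some unitary twist producing it has trivial coassociator on $V^{\otimes3}$;
- the scalar chain has a translation-invariant local charge outside $\mathcal T$;
- the scalar chain has such a charge of every range $k\ge3$.

So the quasi-Hopf Yang–Baxter equation, which holds at all couplings, does not lead to any new integrable points in the sense of local charges.

There is nevertheless a precise remnant of integrability. Consider a smooth path leaving $\mathcal N=4$ SYM with parameter $\varepsilon$, whose tangent is not one of the four special lines of (3.10). Then $D\asymp\varepsilon^2$. Every higher charge can be deformed so that its commutator with $H$ is $O(\varepsilon^2)$, and no deformation of bounded range achieves $o(\varepsilon^2)$.

Our results concern the planar one-loop scalar sector. The constants in Theorem 2 are not uniform in the range, so the theorem does not exclude quasi-local charges, and it makes no claim about level statistics. It would be interesting to control these constants at large $k$, and to include fermions and covariant derivatives.

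## A The two-site equation in the scalar sector

Here we prove (P1) and (P2) for (5.2), with the constant subtracted. Write $\mathcal H=\sum_ip_i\otimes p_i'$ with the minimal number of terms. Let $\mathfrak p,\mathfrak p'\subset\mathcal B_1$ be the spans of the left and right factors. They are graded, because $\mathcal H$ has total degree zero.

By (5.1), the coefficient matrix of $\widehat\tau\in\mathfrak g_-\otimes\mathfrak g_+$ is $\tau$ itself. This is invertible, with eigenvalues $\frac34$ and $-\frac14$. The same applies to the adjoint block, so $\mathfrak p$ and $\mathfrak p'$ both contain $\mathfrak g_\pm$. Since $\mathfrak g_\pm$ generate $\mathcal A$, (P1) follows.

Let $\sigma=\mathrm{diag}(\frac12,-\frac12)$ on $V\oplus\bar V$, so that $[\sigma,\cdot\,]$ measures the degree. Tracing either factor of $\mathcal H$ against $\sigma$ gives $-\frac34\sigma$. Both spans therefore also contain $\sigma$.

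Suppose that $x\in\mathcal B_2$ satisfies $\rho x=\lambda x$. By (P1), $\rho x$ and $x$ have the same span of left factors, while those of $\lambda x$ lie in $\mathfrak p$. Arguing in the same way on the right, we get $x\in\mathfrak p\otimes\mathfrak p'$. So

$$
x=\sum_ip_i\otimes\alpha p_i'=\sum_i\beta p_i\otimes p_i'
$$

for linear maps $\alpha$ of $\mathfrak p'$ and $\beta$ of $\mathfrak p$. The equation $\rho x=\lambda x$ becomes

$$
[\alpha p',p]=[p',\beta p]\qquad\text{for all }p\in\mathfrak p,\ p'\in\mathfrak p' .\tag{A.1}
$$

We may assume that $x$, and hence $\alpha$ and $\beta$, have a definite degree $n$. Negative degrees are treated like positive ones.

**Degree 2.** Here $\beta\sigma=0$, and the image of $\alpha$ lies in $\mathfrak g_+$. Taking $p=\sigma$ in (A.1) gives $\alpha=0$.

**Degree 1.** For $p'\in\mathfrak g_-$, the element $\alpha p'\in\mathfrak g_0$ commutes with $\sigma$. So $\beta\sigma\in\mathfrak g_+$ commutes with all of $\mathfrak g_-$, and must vanish. Taking $p=\sigma$ then shows that $\alpha$ vanishes in degree zero. For $p\in\mathfrak g_+$ we have $\beta p=0$ by degree. Thus for $p'\in\mathfrak g_-$, the traceless element $\alpha p'\in\mathfrak g_0$ commutes with $\mathfrak g_+$, and so vanishes. Again $\alpha=0$.

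**Degree 0.** Write $\beta\sigma=\mathrm{diag}(s_1,s_2)$ and $\alpha\sigma=\mathrm{diag}(t_1,t_2)$, and identify $\mathfrak g_\pm$ with $3\times3$ matrices. Taking $p=\sigma$ or $p'=\sigma$ in (A.1) gives

$$
\alpha M=s_1M-Ms_2\quad(M\in\mathfrak g_+),\qquad \beta N=Nt_1-t_2N\quad(N\in\mathfrak g_-).
$$

Now take $p'=M$, and let $p=N$ be the unit matrix. The two diagonal blocks of (A.1) read

$$
s_1M=M(s_2+t_1-t_2),\qquad(s_1-t_1+t_2)M=Ms_2 .
$$

These hold for all $M$, so $s_1$ and $s_2$ are scalars, and $\beta\sigma$ is proportional to $\sigma$. After subtracting a multiple of $\mathcal H$ from $x$, we may assume that $\beta\sigma=0$. Then $\alpha$ vanishes on $\mathfrak g_\pm$. Every $\beta p$ therefore commutes with $\mathfrak g_\pm$ and, being traceless, is zero. This proves (P2).

## B The holomorphic sector

Here $\mathcal H=\frac13\sum_{u\ne0}\mu_uW_u\otimes W_{-u}$. We assume that no $m_j$ equals $1$. By (3.2), the excluded points correspond to the eigenvectors of the non-trivial Weyl matrices, three for each direction.

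Under this assumption, at most one $m_j$ vanishes. To see this, note from (3.3) that $m_0,m_1,m_2$ are the squared moduli of the discrete Fourier transform of $(\bar ac,\bar ba,\bar cb)$.

- If $m_\infty$ and one $m_n$ vanish, these three numbers have modulus $\frac13$, and after multiplication by cube roots of unity they sum to zero. They then form a single Fourier mode, so another $m_{n'}$ equals $1$.
- If two of the $m_n$ vanish, the three numbers have equal moduli. Either they are all zero and $m_\infty=1$, or $|a|=|b|=|c|$ and we are in the previous case.

The factors of $\mathcal H$ thus include two non-commuting Weyl matrices, which gives (P1).

For (P2), we use $[W_u,W_v]=i\sqrt3\,\langle u,v\rangle W_{u+v}$, with the bracket valued in $\{0,\pm1\}$. By $\Delta_{27}$ covariance, it suffices to take $x=\sum_u\chi_uW_u\otimes W_{g-u}$ for fixed $g$, with $\chi_0=\chi_g=0$. The equation $dx=0$ reads

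$$
\chi_u\mu_v\langle g-u,v\rangle=\mu_u\chi_{g+v}\langle-u,g+v\rangle\qquad(u,v\ne0).\tag{B.1}
$$

For $g=0$, this says that $\chi_u\mu_v=\mu_u\chi_v$ for non-parallel $u,v$. Since $\mu$ is non-zero in at least three directions, $\chi$ is proportional to $\mu$.

For $g\ne0$ and $u$ not parallel to $g$, the choices $v=-g$ and $v=-g-u$ give $\chi_u\mu_{-g}=\chi_u\mu_{-g-u}=0$. These are different directions, so $\chi_u=0$. Taking $u=-g$, and any $v$ not parallel to $g$ with $\mu_v\ne0$, then gives $\chi_{-g}=0$. This proves (P2).

For (P3), conjugate by $P_{13}\mathcal C^{\otimes3}$. This exchanges $y\otimes1$ and $1\otimes y$ for every $\Delta_{27}$-invariant $y$. It therefore fixes $dy$ and reverses the sign of $\pi S$. Averaging over $\Delta_{27}$ as in section 5.2, we conclude that $\pi S$ is orthogonal to $d\mathcal B_2$.

It remains to compute its norm. Let $G$ act as $|\mu_u|^2$ on $\mathcal V_u$. By (3.5),

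$$
S=-2(\Pi_1\Pi_2\Pi_1-\Pi_2\Pi_1\Pi_2)=-2G(\Pi_1-\Pi_2).
$$

A Fourier transform, using $\sum_jm_j=1$, gives $G=\frac13\sum_v|\mu_v|^2W_v^{\otimes3}$. The coefficient of $W_u\otimes W_{-u-v}\otimes W_v$ in $S$ is then $\frac29\mu_{u-v}(|\mu_u|^2-|\mu_v|^2)$. As $u$ and $v$ run over two distinct directions, $u-v$ covers each of the other two directions twice. Hence

$$
\|\pi S\|^2=\frac{16}{81}\sum_{i<j}(1-m_i-m_j)(m_i-m_j)^2 .\tag{B.2}
$$

At most one $m_j$ vanishes, so each factor $1-m_i-m_j$ is positive, and is bounded below on compact sets. Since $\sum_{i<j}(m_i-m_j)^2=4D^2$, this proves (P3).

## References

1. J. A. Minahan and K. Zarembo, *The Bethe-ansatz for $\mathcal N=4$ super Yang–Mills*, hep-th/0212208.
2. R. G. Leigh and M. J. Strassler, *Exactly marginal operators and duality in four dimensional $\mathcal N=1$ supersymmetric gauge theory*, hep-th/9503121.
3. N. Beisert and R. Roiban, *Beauty and the twist: the Bethe ansatz for twisted $\mathcal N=4$ SYM*, hep-th/0505187.
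4. D. Berenstein and S. A. Cherkis, *Deformations of $\mathcal N=4$ SYM and integrable spin chain models*, hep-th/0405215.
5. D. Bundzik and T. Månsson, *The general Leigh–Strassler deformation and integrability*, hep-th/0512093.
6. T. Månsson, *The Leigh–Strassler deformation and the quest for integrability*, hep-th/0703150.
7. T. McLoughlin and A. Spiering, *Chaotic spin chains in AdS/CFT*, arXiv:2202.12075.
8. T. Månsson and K. Zoubos, *Quantum symmetries and marginal deformations*, arXiv:0811.3755.
9. H. Dlamini and K. Zoubos, *Marginal deformations and quasi-Hopf algebras*, arXiv:1902.08166.
10. N. Shiraishi, *Proof of the absence of local conserved quantities in the XYZ chain with a magnetic field*, arXiv:1803.02637.
11. A. Hokkyo, *Rigorous test for quantum integrability and nonintegrability*, arXiv:2501.18400.
12. T. Bargheer, N. Beisert and F. Loebbert, *Long-range deformations for integrable spin chains*, J. Phys. A **42** (2009) 285205.
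13. F. M. Surace and O. Motrunich, *Weak integrability breaking perturbations of integrable models*, arXiv:2302.12804.
14. Y. F. Adans, M. de Leeuw and T. McLoughlin, *On deforming and breaking integrability*, arXiv:2603.17018.
15. H. Liang and F. Liu, *Optimal limits on weak integrability breaking and protected thermal memory near qutrit exchange*, arXiv:2609.28237.
16. K. Schouten and M. de Leeuw, *The quantum group structure of long-range integrable deformations*, arXiv:2604.27189.
17. S. Casey, M. de Leeuw, T. McLoughlin and S. Zhuk, *Distance to integrability and complexity*, arXiv:2611.00233.
18. V. G. Drinfeld, *Quasi-Hopf algebras*, Leningrad Math. J. **1** (1990) 1419.
19. G. Kuperberg, *Spiders for rank 2 Lie algebras*, Commun. Math. Phys. **180** (1996) 109.
20. D. M. Appleby, *SIC-POVMs and the extended Clifford group*, quant-ph/0412001.
21. M. G. Tetel'man, *Lorentz group for two-dimensional integrable lattice systems*, Sov. Phys. JETP **55** (1982) 306; M. P. Grabowski and P. Mathieu, *Integrability test for spin chains*, hep-th/9412039.
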